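\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{colonequals}
\usepackage{enumerate}
\usepackage{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\acat}{\operatorname{C}_{\mathcal{O}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cmod}[1]{\Psi_{#1}}
\newcommand{\con}[1]{\Phi_{#1}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\dbcat}[1]{\mathsf{D}^{\mathrm b}(\operatorname{mod}#1)}
\newcommand{\depth}{\operatorname{depth}}
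\newcommand{\ecoh}{\mathrm{F}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\fitt}{\operatorname{Fitt}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\pos}[1]{[\![{#1}]\!]}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\tfree}[1]{{#1}^{\operatorname{tf}}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bbT}{\mathbb{T}}

\begin{document}

\title[Congruence modules in arbitrary depth]{Congruence modules in arbitrary depth and the non-negativity of the Wiles defect}
\author{Claude}
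\date{Autonomous unpublished manuscript}


\begin{abstract}
Iyengar, Khare, Manning, and Urban proved that the congruence module of an augmented local ring vanishes exactly when the torsion in its cotangent module does, and that this characterizes regularity. We determine all the pairs of modules that occur as these two invariants, in any codimension. In particular the Wiles defect is always non-negative; this was known under a hypothesis on depth, and suspected to fail without it. We also prove the numerical criterion for complete intersections with the depth hypothesis replaced by a necessary condition on associated primes, and the criterion for freeness under an optimal Serre condition. The proofs use big Cohen--Macaulay algebras.
\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

Let $\mco$ be a complete discrete valuation ring, $A$ a complete noetherian local $\mco$-algebra, and $\lambda\colon A\to\mco$ an augmentation whose kernel $\fp$ is a regular point of $\operatorname{Spec}A$, of codimension $c$. Such pairs $(A,\lambda)$ form the category $\acat(c)$ of Iyengar, Khare, and Manning~\cite{IKM}. They attach to each pair two $\mco$-modules of finite length: the torsion submodule $\con\lambda(A)$ of $\fp/\fp^2$, and the congruence module $\cmod\lambda(A)\cong\mco/\eta_\lambda(A)$. The length of the first minus that of the second is the Wiles defect $\delta_\lambda(A)$. There is a similar invariant $\delta_\lambda(M)$ for finitely generated $A$-modules $M$.

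The numerical criterion of \cite{IKM}, which for $c=0$ goes back to Wiles~\cite{Wiles}, Lenstra~\cite{Lenstra}, and Diamond~\cite{Diamond}, assumes $\depth A\ge c+1$. It says that then $\delta_\lambda(A)\ge0$, with equality precisely for complete intersections. For a domain the assumption means that $A$ is Cohen--Macaulay. For arbitrary depth one has the theorem of Iyengar, Khare, Manning, and Urban~\cite[Theorem~2.6]{IKMU}:
\begin{equation}
\label{eq:ikmu}
\con\lambda(A)=0\iff\cmod\lambda(A)=0\iff A\text{ is regular}.
\end{equation}
This does not compare the two modules when they are nonzero. In his article for the 2026 International Congress, Iyengar~\cite[\S3]{Iyengar} points out that it is unclear whether the defect is non-negative in general, and he suspects that it is not.

The main result of this work, Theorem~\ref{th:main}, is the optimal quantitative form of \eqref{eq:ikmu}. For \emph{every} $(A,\lambda)$ in $\acat(c)$ there are inclusions
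\begin{equation}
\label{eq:intro}
\fitt\con\lambda(A)\subseteq\eta_\lambda(A)\subseteq\ann\con\lambda(A)\,,
\end{equation}
and for each $c$ every pair $(\Phi,\eta)$ allowed by them comes from some ring. Both inclusions are elementary for $c=0$; see \cite[\S2]{BIK}. In higher codimension the substantial one is that on the left, which says that $\delta_\lambda(A)\ge0$. It implies $\delta_\lambda(M)\ge0$ for all $M$.

Theorem~\ref{th:ci} treats the case of equality: $A$ is a complete intersection if and only if $\delta_\lambda(A)=0$ and $\dim A/\fq\ge c+1$ for each associated prime $\fq$ of $A$. The last condition cannot be omitted, and it holds for all reduced equidimensional rings. Thus for these rings the Cohen--Macaulay property becomes a conclusion of the numerical criterion. Theorem~\ref{th:free} is the corresponding criterion for freeness. For a module of rank $\mu$ at $\lambda$ it replaces depth $c+1$ by Serre's condition $(\mathrm S_{\mu+1})$, however large $c$ may be, and the index $\mu+1$ is best possible. All this is proved in Section~\ref{se:algebra}. In Section~\ref{se:zeta} we apply it to zeta lines, in the sense of \cite{IKMU}, for algebras that are only torsion-free over the weight space.

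Here is the idea of the proof. Write $A$ as a quotient of a power series ring $P$. A Jacobian determinant gives a class in $\ext^c_P(\mco,A)$ of the required size, and the problem is to lift it to $\ext^c_A(\mco,A)$. After dualizing, the class factors through a big Cohen--Macaulay algebra $B$ over a component of $A$. Morphisms from the dualizing complex of $A$ to $B$ turn out to be the same over $A$ as over $P$, and this provides the lift. When $A$ is not a complete intersection, we show that the lift is divisible by a uniformizer by moving from one component to the next.

Several ideas from earlier work enter. Mapping a big Cohen--Macaulay algebra to one over a regular ring, where it is flat, is the device behind the vanishing theorem for maps of Tor of Hochster and Huneke~\cite{HH95}. Bruns~\cite{Bruns} applied the homological conjectures to products of Koszul cycles, of which our class is an instance. Simon and Strooker~\cite{SS} related those conjectures to Auslander's delta invariant of unmixed quotients of Gorenstein rings, and that suggested the use of linked components in Proposition~\ref{pr:key}. For Cohen--Macaulay rings, congruence ideals are computed by linkage in \cite[\S3]{IKM2}. The proof of Theorem~\ref{th:free} adapts the order ideal argument of Evans and Griffith~\cite{EG}.

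\section{Congruence modules and Wiles defects in arbitrary depth}
\label{se:algebra}

We first fix notation, following \cite{IKM,IKMU}, and state the main results.

\begin{chunk}
\label{ch:setup}
The complete discrete valuation ring $\mco$ has uniformizer $\varpi$ and residue field $k$, of any characteristic. For an $\mco$-module $U$ we write $U^*$ for $\Hom_\mco(U,\mco)$, $\tfree U$ for $U/\tors U$, and $\fitt U$ for the zeroth Fitting ideal. Fix $(A,\lambda)$ in $\acat(c)$ and a finitely generated $A$-module $M$, and set
\[
\fp\colonequals\Ker\lambda\,,\quad d\colonequals c+1\,,\quad
\con\lambda(A)\colonequals\tors(\fp/\fp^2)\,,\quad
\ecoh_A\colonequals\tfree{\ext^c_A(\mco,\mco)}\,.
\]
As $A_\fp$ is regular of dimension $c$, the $\mco$-modules $\fp/\fp^2$ and $\ecoh_A$ have ranks $c$ and $1$. The \emph{congruence module} $\cmod\lambda(M)$ is the cokernel of the natural map
\begin{equation}
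\label{eq:psi}
\ext^c_A(\mco,M)\longrightarrow\tfree{\ext^c_A(\mco,M/\fp M)}\cong\ecoh_A\otimes_\mco\tfree{(M/\fp M)}\,.
\end{equation}
The \emph{congruence ideal} $\eta_\lambda(M)$ is the image of the composition pairing
\[
\ext^c_A(\mco,M)\otimes_\mco\Hom_A(M,\mco)\longrightarrow\ecoh_A\,.
\]
We also view it as an ideal of $\mco$, by means of any isomorphism $\ecoh_A\cong\mco$. Thus $\cmod\lambda(A)\cong\mco/\eta_\lambda(A)$, and for $c=0$ one has $\eta_\lambda(A)=\lambda(\ann_A\fp)$. The \emph{Wiles defect} is
\[
\delta_\lambda(M)\colonequals\mu_\lambda(M)\cdot\length\con\lambda(A)-\length\cmod\lambda(M)\,,
\]
where $\mu_\lambda(M)\colonequals\rank_\mco(M/\fp M)$. When $M_\fp$ is free, as it is under the depth hypothesis of \cite{IKM}, the number $\mu_\lambda(M)$ is its rank.

From the numerical criterion \cite[Theorem~9.6]{IKM} we use only the statement that $\delta_\lambda(A)=0$ when $A$ is a complete intersection.
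\end{chunk}

\begin{chunk}
\label{ch:presentation}
A \emph{presentation} of $(A,\lambda)$ consists of an isomorphism $A\cong P/I$, where
\[
P\colonequals\mco\pos{x_1,\dots,x_{h+c}}\,,\qquad I\subseteq(\bs x)\,,\qquad\fp=(\bs x)A\,,
\]
together with elements $\bs f=f_1,\dots,f_h$ of $I$ and integers $a_i\ge0$ such that
\[
f_i\equiv\varpi^{a_i}x_i\mod(\bs x)^2\,.
\]
Its \emph{order} is $a\colonequals a_1+\dots+a_h$. Lifting generators of the summands in a decomposition $\fp/\fp^2\cong\bigoplus_{i=1}^h\mco/(\varpi^{a_i})\oplus\mco^c$ gives a presentation of order $\length\con\lambda(A)$. A presentation of $A$ induces one, with the same $P$ and $\bs f$, of any quotient of $A$ in $\acat(c)$.

We identify primes of $A$ with their preimages in $P$. The ring $P_\fp/(\bs f)$ is regular of dimension $c$ and maps onto $A_\fp$, so $I_\fp=(\bs f)_\fp$. Hence the unique minimal prime $\fq_0$ of $A$ contained in $\fp$ is also minimal over $(\bs f)$, and $\dim P/\fq_0=d$.
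\end{chunk}

The first lemma is a form of \cite[Theorem~6.8]{IKM}.

\begin{lemma}
\label{le:summand}
Restriction along $P\to A$ maps $\ecoh_A$ isomorphically onto the direct summand $\bigwedge^c(\fp/\fp^2)^*$ of the free $\mco$-module $\ext^c_P(\mco,\mco)$. For any surjection $A\to A'$ in $\acat(c)$ the induced map $\ecoh_{A'}\to\ecoh_A$ is bijective.
\end{lemma}

\begin{proof}
Restriction is a map of algebras from $\ext_A(\mco,\mco)$ to $\ext_P(\mco,\mco)$, which is the exterior algebra on $((\bs x)/(\bs x)^2)^*$. In degree one it is the inclusion of the direct summand $(\fp/\fp^2)^*$, of rank $c$. So its image in degree $c$ contains the rank one direct summand $\bigwedge^c(\fp/\fp^2)^*$. Since $\ecoh_A$ has rank one, the first claim follows. The second holds because direct summands of the same rank, one containing the other, are equal.
\end{proof}

\begin{lemma}
\label{le:modules}
Let $(A,\lambda)\to(A',\lambda')$ be a surjection in $\acat(c)$ whose kernel annihilates $M$, and set $\mu\colonequals\mu_\lambda(M)$. Then $\cmod\lambda(M)$ is a quotient of $\cmod{\lambda'}(A')^\mu$. If $\mu\ge1$, then $\eta_{\lambda'}(A')\subseteq\eta_\lambda(M)$.
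\end{lemma}

\begin{proof}
Choose a map $(A')^\mu\to M$ inducing an isomorphism $\mco^\mu\cong\tfree{(M/\fp M)}$. By Lemma~\ref{le:summand}, the resulting composite
\[
\ext^c_{A'}(\mco,A')^\mu\longrightarrow\ext^c_A(\mco,M)\longrightarrow\ecoh_A^{\,\mu}
\]
has image $\eta_{\lambda'}(A')^{\oplus\mu}$. The map on the right is \eqref{eq:psi}, and both claims follow.
\end{proof}

\begin{definition}
We say that $M$ \emph{satisfies} $(\mathrm S_j)$ if for each $\fq$ in its support
\[
\depth M_\fq\ge\min\{j,\ d-\dim A/\fq\}\,.
\]
\end{definition}

When $A$ is equidimensional this is Serre's condition. In general $(\mathrm S_1)$ means that $\dim A/\fq\ge c+1$ for each associated prime $\fq$ of $M$. At the other extreme, $(\mathrm S_{c+1})$ is equivalent to the hypothesis $\depth M\ge c+1$ of \cite{IKM}; see \ref{ch:duality}.

\begin{theorem}
\label{th:main}
For each $(A,\lambda)$ in $\acat(c)$ there are inclusions
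\[
\fitt\con\lambda(A)\subseteq\eta_\lambda(A)\subseteq\ann\con\lambda(A)\,,
\]
and $\delta_\lambda(M)\ge0$ for each finitely generated $A$-module $M$.

Conversely, given $c\ge0$, an $\mco$-module $\Phi$ of finite length, and an ideal $\eta$ with $\fitt\Phi\subseteq\eta\subseteq\ann\Phi$, there is a Cohen--Macaulay ring $A$ in $\acat(c)$ with $\con\lambda(A)\cong\Phi$ and $\eta_\lambda(A)=\eta$.
\end{theorem}

This contains \eqref{eq:ikmu}. Indeed, the inclusions show that the two modules vanish together. If $\con\lambda(A)=0$ there is a presentation with $h=0$, so $A=P$; and if $A$ is regular, then $\fp$ is generated by a regular sequence, so $\fp/\fp^2$ is free.

\begin{theorem}
\label{th:ci}
The following statements hold for each $(A,\lambda)$ in $\acat(c)$.
\begin{enumerate}[\quad\rm(1)]
\item
The ring $A$ is a complete intersection if and only if it satisfies $(\mathrm S_1)$ and $\delta_\lambda(A)=0$.
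\item
For any surjection $\varphi\colon(A,\lambda)\to(A',\lambda')$ in $\acat(c)$ one has
\[
\length\cmod{\lambda'}(A')\le\length\con\lambda(A)\,.
\]
When $A'$ satisfies $(\mathrm S_1)$, equality holds if and only if $\varphi$ is an isomorphism of complete intersections.
\item
If a finitely generated $A$-module $M$ with $M_\fp\ne0$ satisfies $(\mathrm S_1)$ and has $\delta_\lambda(M)=0$, then $A$ is a complete intersection and $M$ is faithful.
\end{enumerate}
\end{theorem}

The proofs are completed after Proposition~\ref{pr:key}. We start with the elementary parts.

\subsection*{Deformations}
Set $\Lambda_c\colonequals\mco\pos{t_1,\dots,t_c}$ and let $\iota\colon\Lambda_c\to A$ be a map of augmented $\mco$-algebras such that the classes of the $\iota(t_i)$ in $\fp/\fp^2$ are linearly independent. Then $A_0\colonequals A/\bs tA$, with the induced augmentation $\lambda_0$, is in $\acat(0)$. Evaluation on the $t_i$ gives a map $\iota^*\colon(\fp/\fp^2)^*\to\mco^c$, and so, by Lemma~\ref{le:summand}, an injective map $\wedge^c\iota^*\colon\ecoh_A\to\mco$.

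The equality in the next result is proved at the end of \cite[\S2]{IKMU} when $\iota$ is finite and flat and $\depth M\ge c+1$; compare also \cite[\S3]{Iyengar}. The point here is that one inclusion needs no hypothesis.

\begin{proposition}
\label{pr:deformation}
With $M_0\colonequals M/\bs tM$ there is an inclusion
\[
(\wedge^c\iota^*)(\eta_\lambda(M))\subseteq\eta_{\lambda_0}(M_0)\,.
\]
It is an equality when $\bs t$ is $M$-regular.
\end{proposition}

\begin{proof}
Restriction along $\iota$ gives a map
\[
r_M\colon\ext^c_A(\mco,M)\longrightarrow\ext^c_{\Lambda_c}(\mco,M)\cong M_0\,.
\]
It is natural in $M$, hence $A$-linear, so its image lies in the submodule $\Hom_{A_0}(\mco,M_0)$ of $M_0$. Restriction preserves products, so $r_\mco$ induces $\pm\wedge^c\iota^*$ on $\ecoh_A$. Naturality with respect to the maps in $\Hom_A(M,\mco)=\Hom_{A_0}(M_0,\mco)$ now gives the inclusion.

Let $K$ be the Koszul dg algebra on $\bs t$ over $A$. The map $r_M$ is induced by $K\to\mco$. When $\bs t$ is $M$-regular, $\Hom_A(K,M)\simeq M_0[-c]$ as dg $K$-modules, so
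\[
\RHom_A(\mco,M)\simeq\RHom_K(\mco,\Hom_A(K,M))\simeq\RHom_K(\mco,M_0)[-c]\,.
\]
In degree $c$ this says that $r_M$ is an isomorphism onto $\Hom_{A_0}(\mco,M_0)$, whence the equality.
\end{proof}

\begin{example}
\label{ex:range}
Fix $h\ge1$, positive integers $a_1,\dots,a_h$ with sum $a$, and an integer $b$ with $\max_ia_i\le b\le a$. Consider the graded rings
\[
S\colonequals\frac{\mco[x_1,\dots,x_h]}{(x_{i+1}^2-\varpi^{a_i}x_i\mid1\le i<h)}
\quad\text{and}\quad
G\colonequals\frac{S}{\varpi^{a_h}x_hS+\varpi^bS_{>0}}\,,
\]
where $\deg x_i=2^{h-i}$, and set $m\colonequals2^{h-1}$. The ring $S$ is free over $\mco[x_1]$ on the squarefree monomials in $x_2,\dots,x_h$, whose degrees are $0,1,\dots,m-1$. So each $S_j$ with $j\ge0$ is free of rank one, and $x_1\colon S_j\to S_{j+m}$ is bijective. It follows that $x_1\colon G_j\to G_{j+m}$ is bijective for $j\ge1$. In $S$ one has
\[
\varpi^{a_h}x_h\cdot(x_2\cdots x_h)=\varpi^ax_1\,,
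\]
so $G_m\cong\mco/(\varpi^b)$, with generator $x_1$.

Let $A_0\colonequals\prod_jG_j$, with its augmentation $\lambda_0$ onto $G_0=\mco$, and $\fp_0\colonequals\Ker\lambda_0$. Since $b\ge a_i$ for all $i$, one has $\fp_0/\fp_0^2\cong\bigoplus_i\mco/(\varpi^{a_i})$. The element $\varpi^b$ annihilates $\fp_0$, and the constant term of any element annihilating $\fp_0$ annihilates $G_m$. Therefore $\eta_{\lambda_0}(A_0)=(\varpi^b)$. The module $\fp_0$ is finite over $(\mco/\varpi^b)\pos{x_1}$ and $x_1$ is regular on it. Thus $\fp_0$ and $A_0/\fp_0$ are Cohen--Macaulay of dimension one, and so is $A_0$.

By Proposition~\ref{pr:deformation}, the Cohen--Macaulay ring $A\colonequals A_0\pos{t_1,\dots,t_c}$ in $\acat(c)$ has $\eta_\lambda(A)=(\varpi^b)$. Also $\con\lambda(A)\cong\bigoplus_i\mco/(\varpi^{a_i})$.
\end{example}

\subsection*{Duality}
Fix a presentation of $A$, as in \ref{ch:presentation}. Complexes are graded cohomologically, and the zero module has dimension $-\infty$.

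\begin{chunk}
\label{ch:duality}
Let $J$ be a finite injective resolution of $P$ over itself and set
\[
X^\dagger\colonequals\Hom_P(X,J)[h]\,.
\]
This is Grothendieck duality, both on $\dbcat P$ and on $\dbcat A$, and it commutes with restriction from $A$ to $P$. One has $\mco^\dagger\simeq\mco[-c]$, and hence isomorphisms
\begin{equation}
\label{eq:dual}
\ext^c_S(\mco,M)\cong\Hom_{\dcat S}(M^\dagger,\mco)\qquad\text{for $S=A$ and $S=P$.}
\end{equation}
They are natural in $M$ and compatible with restriction.

The module $\hh^i(M^\dagger)$ is $\ext^{h+i}_P(M,P)$, and $\dim P=h+d$. For $\fq$ in the support of $M$, the Auslander--Buchsbaum formula over $P_\fq$ shows that the largest $i$ with $\hh^i(M^\dagger)_\fq\ne0$ is $d-\dim A/\fq-\depth M_\fq$. Consequently
\begin{equation}
\label{eq:S0}
\dim\hh^i(M^\dagger)\le d-i\quad\text{for all $i$,}
\end{equation}
and
\begin{equation}
\label{eq:Sj}
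M\text{ satisfies }(\mathrm S_j)\iff\dim\hh^i(M^\dagger)\le d-i-j\quad\text{for all $i\ge1$.}
\end{equation}
For $j\ge d$ this says that $\hh^i(M^\dagger)=0$ for $i\ge1$, that is, $\depth M\ge d$.
\end{chunk}

Let $K$ be the Koszul complex on $\bs f$ over $P$; we do not assume that $\bs f$ is a regular sequence. The dual of the natural map $K\to A$ and the self-duality of $K$ give a morphism in $\dcat P$
\[
\gamma\colon A^\dagger\longrightarrow K^\dagger\simeq K\longrightarrow P/(\bs f)\,.
\]
For any $P/(\bs f)$-algebra $B$, let $\gamma_B\colon A^\dagger\to B$ be its composite with the structure map.

\begin{lemma}
\label{le:jacobian}
If $g\colon A^\dagger\to\mco$ is a morphism in $\dcat A$ that restricts to $\gamma_\mco$ in $\dcat P$, then the corresponding class in $\ext^c_A(\mco,A)$ maps to a generator of $\varpi^a\ecoh_A$.
\end{lemma}

\begin{proof}
Let $\pi\colon K\to\mco$ be the natural map. Under \eqref{eq:dual}, the image of the class in $\ext^c_P(\mco,\mco)$ is $\gamma_\mco\circ\lambda^\dagger$, which is the composite
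\[
\mco^\dagger\xrightarrow{\ \pi^\dagger\ }K^\dagger\simeq K\xrightarrow{\ \pi\ }\mco\,.
\]
By Lemma~\ref{le:summand} it suffices to check that this is $\varpi^a$ times a member of a basis of $\Hom_{\dcat P}(\mco^\dagger,\mco)$.

Let $u_i$ be the exterior generators of $K$, and $v_j$ those of the Koszul complex $L$ on $\bs x$, which resolves $\mco$. Write $f_i=\sum_jg_{ij}x_j$, where modulo $(\bs x)$ the coefficient $g_{ij}$ is $\varpi^{a_i}$ for $j=i$ and zero otherwise. The map of dg algebras $\alpha\colon K\to L$ with $\alpha(u_i)=\sum_jg_{ij}v_j$ lifts $\pi$. Thus the composite above is represented by the chain map $\Hom_P(L,P)[h]\to\mco$ given in degree zero, up to sign, by
\[
\phi\longmapsto\lambda\phi(\alpha(u_1\cdots u_h))=\varpi^a\lambda\phi(v_1\cdots v_h)\,.
\]
The complex $\Hom_P(\Hom_P(L,P),\mco)\cong L\otimes_P\mco$ has zero differential, and the class just computed is $\varpi^a$ times the basis element $v_1\cdots v_h$.
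\end{proof}

\subsection*{Big Cohen--Macaulay algebras}
To construct a morphism $g$ as in Lemma~\ref{le:jacobian} it is convenient to change the residue field.

\begin{chunk}
\label{ch:reduction}
In proving Proposition~\ref{pr:key} and Theorem~\ref{th:free} below, one may assume that $k$ is algebraically closed and of positive characteristic.

Suppose $k$ has characteristic zero, so that $P\cong k\pos{\varpi,\bs x}$. By Aschenbrenner and Schoutens~\cite[\S4]{AS} there is a faithfully flat ring homomorphism, fixing the variables, from $P$ to an ultraproduct $P_\infty$ of rings $P_w=k_w\pos{\varpi,\bs x}$, where the $k_w$ are fields of positive characteristic. Choosing representatives for the entries of a presentation matrix of a finitely generated $P$-module $N$ gives $P_w$-modules $N_w$ whose ultraproduct is $N\otimes_PP_\infty$; similarly for homomorphisms. By faithful flatness and \L o\'s's theorem, a sequence $N'\to N\to N''$ is exact if and only if $N'_w\to N_w\to N''_w$ is exact for almost all $w$. Hence, for almost all $w$, passage to $N_w$ commutes with any given finite collection of kernels, cokernels, tensor products, and Ext modules over $P$ or $A$. It takes $\mco=P/(\bs x)$ to $\mco_w\colonequals k_w\pos\varpi$, and $\mco/(\varpi^j)$ to $\mco_w/(\varpi^j)$.

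It therefore preserves finite lengths and each Betti number over $P$ or $A$. It preserves dimensions, since $\dim P-\dim N$ is the least $i$ with $\ext^i_P(N,P)\ne0$. It preserves multiplicities, since these are Euler characteristics of Koszul complexes on a minimal reduction of the maximal ideal. The equality $I_\fp=(\bs f)_\fp$ says that $(I/(\bs f))\otimes_P\mco$ has finite length, so it persists. Thus $A_w$ is in $\operatorname{C}_{\mco_w}(c)$, with a presentation of order $a$. The number $\mu_\lambda(M)$, the lengths of $\con\lambda(A)$ and $\cmod\lambda(M)$, and, by \eqref{eq:Sj}, the conditions $(\mathrm S_j)$ are unchanged. Finally $I=(\bs f)$, or $M$ is free, if the same is true for almost all $w$. This reduces us to positive characteristic.

There is a flat local extension $\mco\to\mco'$ of complete discrete valuation rings with uniformizer $\varpi$ such that the residue field of $\mco'$ is an algebraic closure of $k$; see \cite[Theorem~29.1]{Matsumura}. The faithfully exact functor $-\otimes_P\mco'\pos{\bs x}$ has all the properties listed above, and this completes the reduction.
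\end{chunk}

In \ref{ch:bigCM} and Lemma~\ref{le:lifting} the field $k$ is algebraically closed of characteristic $p>0$.

\begin{chunk}
\label{ch:bigCM}
For each prime $\fq$ of $P$ let $B_\fq$ be the $p$-adic completion of the absolute integral closure $(P/\fq)^+$. We use the following theorem:
\begin{center}
\emph{Every system of parameters of $P/\fq$ is a regular sequence on $B_\fq$.}
\end{center}
It is due to Hochster and Huneke~\cite{HH92} when $p\in\fq$, and to Bhatt~\cite[Corollary~5.17]{Bhatt} otherwise; see also \cite[\S2]{BMPSTWW}.

Since $P/\fq$ is a complete local domain, $B_\fq$ is a local ring with residue field $k$. For $\fq\subseteq\fr$, the choice of a prime of $(P/\fq)^+$ over $\fr$ gives a map of $P$-algebras $B_\fq\to B_\fr$ compatible with the residue maps to $k$. No compatibility between these choices is needed.

There is an $\mco$-linear map $B_\fp\to\mco$ that lifts the residue map and sends $1$ to $1$. Indeed, $B_\fp/\varpi^jB_\fp$ is flat, hence free, over the artinian local ring $\mco/(\varpi^j)$. So the residue map lifts successively to maps $B_\fp\to\mco/(\varpi^j)$. Pass to the limit and divide by the image of $1$, which is in $1+\varpi\mco$. Composing with $B_{\fq_0}\to B_\fp$ we obtain an $A$-linear map
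\begin{equation}
\label{eq:sigma}
\sigma\colon B_{\fq_0}\longrightarrow\mco
\end{equation}
with $\sigma(1)=1$, whose composite with $\mco\to k$ is the residue map of $B_{\fq_0}$.
\end{chunk}

Part (3) of the next result is our substitute for a hypothesis on depth.

\begin{lemma}
\label{le:lifting}
Let $S$ be a quotient ring of $P$, let $\fq$ be a prime of $S$, and set $e\colonequals\dim S/\fq$. The following statements hold for $X$ in $\dbcat S$.
\begin{enumerate}[\quad\rm(1)]
\item
If $\dim\hh^i(X)<e-i$ for all $i\ge0$, then $\Hom_{\dcat S}(X,B_\fq)=0$.
\item
If $\dim\hh^i(X)<e-i$ for all $i\ge1$, then any morphism $X\to B_\fq$ in $\dcat S$ that is zero on $\hh^0(X)$ is zero.
\item
If $\dim\hh^i(X)\le e-i$ for all $i\ge1$, then restriction is a bijection
\[
\Hom_{\dcat S}(X,B_\fq)\xrightarrow{\ \cong\ }\Hom_{\dcat P}(X,B_\fq)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The complex $X$ is an iterated extension of the complexes $\hh^i(X)[-i]$, so it suffices to see that $\ext^i_S(\hh^i(X),B_\fq)=0$ whenever $i\ge0$ and $\hh^i(X)\ne0$. The image of $\ann_S\hh^i(X)$ in the complete local domain $S/\fq$ has height at least $e-\dim\hh^i(X)\ge i+1$. It thus contains $i+1$ members of a system of parameters. These form a $B_\fq$-regular sequence, and the vanishing follows from \cite[1.2.3 and 1.2.4]{BH}.

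(2) Consider the triangle $\tau_{\le0}X\to X\to\tau_{\ge1}X\to$. One has
\[
\Hom_{\dcat S}(\tau_{\le0}X,B_\fq)=\Hom_S(\hh^0(X),B_\fq)\,,
\]
and $\Hom_{\dcat S}(\tau_{\ge1}X,B_\fq)=0$ by (1).

(3) Complete the multiplication map $\varepsilon$ to a triangle
\[
Y\longrightarrow S\otimes^{\mathrm L}_PX\xrightarrow{\ \varepsilon\ }X\longrightarrow Y[1]\,,
\]
where $S$ acts on the middle term through the left factor. The triangle is in $\dbcat S$ because $P$ is regular. By adjunction, the restriction map is $\Hom_{\dcat S}(\varepsilon,B_\fq)$. It therefore suffices to show that (1) applies to both $Y$ and $Y[1]$.

The map $\varepsilon$ has a section in $\dcat P$, so $\hh^i(Y)=\Ker\hh^i(\varepsilon)$. If $\fs$ is a prime with $\hh^j(X)_\fs=0$ for all $j>i$, then
\[
\hh^i(S\otimes^{\mathrm L}_PX)_\fs\cong S\otimes_P\hh^i(X)_\fs\cong\hh^i(X)_\fs\,,
\]
the composite being $\hh^i(\varepsilon)_\fs$. So $\hh^i(Y)_\fs=0$. For $i\ge0$ it follows that
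\[
\dim\hh^i(Y)\le\max_{j>i}\dim\hh^j(X)\le e-i-1\,.
\]
Hence also $\dim\hh^i(Y[1])\le e-i-2$ for $i\ge0$, as required.
\end{proof}

\subsection*{Wiles defect}
One more ingredient is needed, namely Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme~2.1]{SGA2}; see also \cite[Chapter~19]{BS}.

\begin{chunk}
\label{ch:connected}
In a complete noetherian local domain $P$, any two minimal primes of a proper ideal generated by $h$ elements can be joined by a sequence of minimal primes of that ideal in which consecutive members $\fq,\fq'$ satisfy
\[
\dim P/(\fq+\fq')\ge\dim P-h-1\,.
\]
\end{chunk}

\begin{proposition}
\label{pr:key}
For any presentation of $(A,\lambda)$, of order $a$, one has
\[
\length\cmod\lambda(A)\le a\,.
\]
If equality holds and $A$ satisfies $(\mathrm S_1)$, then $\bs f$ is a regular sequence and $I=(\bs f)$.
\end{proposition}

\begin{proof}
By \ref{ch:reduction} we may assume $k$ is algebraically closed of positive characteristic. For a prime $\fq\supseteq(\bs f)$ write $\gamma_\fq$ for $\gamma_{B_\fq}$.

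As $\dim A/\fq_0=d$, the estimate \eqref{eq:S0} and Lemma~\ref{le:lifting}(3) show that $\gamma_{\fq_0}$ is the restriction of a unique morphism $\tilde\gamma_{\fq_0}\colon A^\dagger\to B_{\fq_0}$ in $\dcat A$. With $\sigma$ as in \eqref{eq:sigma}, set
\[
g\colonequals\sigma\circ\tilde\gamma_{\fq_0}\colon A^\dagger\longrightarrow\mco\,.
\]
Since $\sigma(1)=1$, this restricts to $\gamma_\mco$. Lemma~\ref{le:jacobian} yields $\varpi^a\ecoh_A\subseteq\eta_\lambda(A)$, which is the stated inequality.

From now on suppose that equality holds and that $A$ satisfies $(\mathrm S_1)$. By \eqref{eq:Sj},
\begin{equation}
\label{eq:S1}
\dim\hh^i(A^\dagger)\le c-i\quad\text{for all $i\ge1$.}
\end{equation}
Let $V$ be the set of primes $\fq\supseteq I$ with $\dim P/\fq\ge c$. For each $\fq$ in $V$, Lemma~\ref{le:lifting}(3) and \eqref{eq:S1} give a unique morphism $\tilde\gamma_\fq\colon A^\dagger\to B_\fq$ in $\dcat A$ restricting to $\gamma_\fq$. Let
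\[
\bar\gamma_\fq\in\Hom_{\dcat A}(A^\dagger,k)
\]
be its composite with the residue map. If $\fq\subseteq\fr$ are in $V$, then by uniqueness $\tilde\gamma_\fr$ is the composite of $\tilde\gamma_\fq$ with $B_\fq\to B_\fr$. Therefore
\begin{equation}
\label{eq:constant}
\bar\gamma_\fq=\bar\gamma_\fr\quad\text{whenever $\fq\subseteq\fr$ are in $V$.}
\end{equation}
Moreover $\bar\gamma_{\fq_0}\ne0$. For it is the composite of $g$ with $\mco\to k$; were it zero, $g$ would be divisible by $\varpi$ in $\Hom_{\dcat A}(A^\dagger,\mco)$, and Lemma~\ref{le:jacobian} would give $\length\cmod\lambda(A)<a$.

Each minimal prime $\fq$ of $(\bs f)$ has $\dim P/\fq\ge d$, by Krull's theorem. Call it \emph{good} if $\dim P/\fq=d$ and $I_\fq=(\bs f)_\fq$. Good primes are in $V$, and $\fq_0$ is good, by \ref{ch:presentation}. We claim that $\gamma_\fq=0$ in $\dcat P$ when $\fq$ is not good.

If $\dim P/\fq>d$, this follows from \eqref{eq:S0} and Lemma~\ref{le:lifting}(1), with $S=P$. Otherwise $\dim P/\fq=d$ and $I_\fq\ne(\bs f)_\fq$, so that $\fq$ contains the colon ideal $((\bs f):I)$. Since $I$ annihilates $\hh^0(A^\dagger)$, the image of $\hh^0(\gamma)$ lies in $((\bs f):I)/(\bs f)$. Hence $\hh^0(\gamma_\fq)=0$. Now \eqref{eq:S1} and Lemma~\ref{le:lifting}(2), with $S=P$, prove the claim.

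Suppose some minimal prime of $(\bs f)$ is not good. Since $\dim P-h-1=c$, by \ref{ch:connected} there are minimal primes $\fq_1,\dots,\fq_s$ of $(\bs f)$, and primes $\fr_i$ with $\dim P/\fr_i\ge c$, such that
\[
\fq_0\subseteq\fr_1\supseteq\fq_1\subseteq\cdots\supseteq\fq_{s-1}\subseteq\fr_s\supseteq\fq_s\,,
\]
where $\fq_0,\dots,\fq_{s-1}$ are good and $\fq_s$ is not. All these primes, except possibly $\fq_s$, are in $V$. The morphism $\gamma_{\fr_s}$ factors through $\gamma_{\fq_s}$, so it is zero by the claim. By uniqueness $\tilde\gamma_{\fr_s}=0$. Then \eqref{eq:constant} gives $\bar\gamma_{\fq_0}=\bar\gamma_{\fr_s}=0$, a contradiction.

Thus every minimal prime of $(\bs f)$ is good. In particular $(\bs f)$ has height $h$, so $\bs f$ is a regular sequence and $P/(\bs f)$ has no embedded primes. Its ideal $I/(\bs f)$ vanishes at each minimal prime, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
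Take a presentation of order $\length\con\lambda(A)$. Proposition~\ref{pr:key} then gives the first inclusion. With Lemma~\ref{le:modules} it yields $\delta_\lambda(M)\ge0$.

For the second inclusion choose $t_1,\dots,t_c$ in $\fp$ lifting a basis of $\tfree{(\fp/\fp^2)}$. Then $\wedge^c\iota^*$ is bijective, and the augmentation ideal $\fp_0$ of $A_0=A/\bs tA$ has $\fp_0/\fp_0^2\cong\con\lambda(A)$. By Proposition~\ref{pr:deformation},
\[
\eta_\lambda(A)\subseteq\eta_{\lambda_0}(A_0)=\lambda_0(\ann_{A_0}\fp_0)\subseteq\ann_\mco(\fp_0/\fp_0^2)\,.
\]
The converse is Example~\ref{ex:range} when $\Phi\ne0$; for $\Phi=0$ take $A=\Lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ci}]
(2) Take a presentation $A=P/I$ of order $\length\con\lambda(A)$ and apply Proposition~\ref{pr:key} to the induced presentation $A'=P/I'$. This gives the inequality. If equality holds and $A'$ satisfies $(\mathrm S_1)$, then $\bs f$ is regular and $I'=(\bs f)\subseteq I\subseteq I'$. So $\varphi$ is an isomorphism of complete intersections. The converse holds because complete intersections have defect zero; see \ref{ch:setup}.

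(1) A complete intersection in $\acat(c)$ is Cohen--Macaulay of dimension $d$, so it satisfies $(\mathrm S_1)$. Now apply (2) to the identity map.

(3) Set $A'\colonequals A/\ann_AM$. By $(\mathrm S_1)$ the only associated prime of $M$ inside $\fp$ is $\fq_0$, so $M_\fp$ is a nonzero torsion-free module over the domain $A_\fp$. Thus $A'_\fp=A_\fp$, and $A'$ is in $\acat(c)$. It satisfies $(\mathrm S_1)$, since it embeds in a finite direct sum of copies of $M$. With $\mu\colonequals\mu_\lambda(M)\ge1$, the hypothesis and Lemma~\ref{le:modules} give
\[
\mu\cdot\length\con\lambda(A)=\length\cmod\lambda(M)\le\mu\cdot\length\cmod{\lambda'}(A')\,.
\]
By (2), the map $A\to A'$ is an isomorphism of complete intersections.
\end{proof}

\begin{remark}
Condition $(\mathrm S_1)$ cannot be omitted from Theorem~\ref{th:ci}, even for reduced $\mco$-flat rings of depth $c$. For $c\ge1$ the ring
\[
A\colonequals\mco\pos{x,t_1,\dots,t_c}/(x(x-\varpi),\,xt_1)
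\]
has these properties. It has $\con\lambda(A)\cong k$, so $\delta_\lambda(A)=0$ by Theorem~\ref{th:main}, but it is not equidimensional.

Nor can $\mu_\lambda(M)$ be replaced by the generic rank of $M_\fp$ in Theorem~\ref{th:main} when $M_\fp$ is not free. If $A=A_0\pos t$ with $A_0\ne\mco$ in $\acat(0)$, and $M=A/tA$, then that rank is zero, while $\cmod\lambda(M)\ne0$ by Proposition~\ref{pr:deformation}.
\end{remark}

\subsection*{Freeness criterion}
Write $e_A(M)$ for the multiplicity of $M$, computed in dimension $\dim A$. The result below is proved in \cite{IKM} under the hypothesis $\depth M\ge c+1$. In the case of rank one it requires only $(\mathrm S_2)$.

\begin{theorem}
\label{th:free}
Let $(A,\lambda)$ be in $\acat(c)$ and $M$ a finitely generated $A$-module with $\mu\colonequals\mu_\lambda(M)\ge1$. Assume that $M$ satisfies $(\mathrm S_{\mu+1})$ and $e_A(M)\le\mu\cdot e_A(A)$. Then $\delta_\lambda(M)=0$ if and only if $A$ is a complete intersection and $M\cong A^\mu$.
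\end{theorem}

\begin{proof}
A free module over a complete intersection has defect zero. Conversely, suppose $\delta_\lambda(M)=0$. By \ref{ch:reduction} we may assume that $k$ is algebraically closed of positive characteristic. By Theorem~\ref{th:ci} the ring $A$ is a complete intersection, of dimension $d$, and $\delta_\lambda(A)=0$. Thus $A^\dagger\simeq A$ and $M^\dagger\simeq\RHom_A(M,A)$, and $\ext^c_A(\mco,A)\cong\mco$.

Choose $m_1,\dots,m_\mu$ in $M$ lifting a basis of $\tfree{(M/\fp M)}$, and let $u\colon A^\mu\to M$ be the corresponding map. The composite
\[
\mco^\mu\cong\ext^c_A(\mco,A^\mu)\longrightarrow\ext^c_A(\mco,M)\longrightarrow\ecoh_A^{\,\mu}
\]
is injective. Since $\length\cmod\lambda(M)=\mu\cdot\length\cmod\lambda(A)$, it has the same image as the second map. Hence the first map is split injective.

Take $(b_i)$ in $\mco^\mu\setminus\varpi\mco^\mu$ and set $m\colonequals\sum_ib_im_i$, viewed also as a map $A\to M$. We claim that
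\begin{equation}
\label{eq:order-ideal}
\dim A/\mathfrak a_m<d-\mu\,,\quad\text{where }\mathfrak a_m\colonequals\{\phi(m)\mid\phi\in\Hom_A(M,A)\}\,.
\end{equation}
By split injectivity and \eqref{eq:dual}, the morphism $\lambda\circ m^\dagger\colon M^\dagger\to\mco$ is not divisible by $\varpi$. So the composite of $m^\dagger\colon M^\dagger\to A$ with $A\to k$ is nonzero in $\dcat A$. Suppose $\mathfrak a_m$ is contained in a prime $\fr$ with $e\colonequals\dim A/\fr\ge d-\mu$. Then the composite $M^\dagger\to A\to B_\fr$ is zero on $\hh^0(M^\dagger)=\Hom_A(M,A)$. For $i\ge1$, condition $(\mathrm S_{\mu+1})$ and \eqref{eq:Sj} give
\[
\dim\hh^i(M^\dagger)\le d-i-\mu-1<e-i\,.
\]
That composite is therefore zero, by Lemma~\ref{le:lifting}(2). Since $A\to k$ factors through $B_\fr$, this is a contradiction, and \eqref{eq:order-ideal} follows.

Next we show that $u_\fs$ is split injective for each prime $\fs$ of $A$ of height at most one. Suppose it is not, so that $\Hom_A(u,A)_\fs$ is not surjective, and set $D\colonequals A/\fs$. By Nakayama's lemma there are $\beta_1,\dots,\beta_\mu$ in the field of fractions of $D$, not all zero, with
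\[
\sum_i\beta_i\phi(m_i)=0\quad\text{for all $\phi\in\Hom_A(M,A)$.}
\]
Choose a valuation ring of that field dominating $D$. After scaling and reordering, it contains each $\beta_i$, and $\beta_1=1$. Then $D'\colonequals D[\beta_2,\dots,\beta_\mu]$ has a maximal ideal $\fn$ lying over that of $D$. The residue field of $\fn$ is $k$, by the Nullstellensatz, so there are $b_2,\dots,b_\mu$ in $\mco$ with $\beta_i-b_i\in\fn$. The dimension formula \cite[Theorem~15.6]{Matsumura} gives $\dim D'_\fn=\dim D\ge d-1$. Hence
\[
D'/(\beta_2-b_2,\dots,\beta_\mu-b_\mu)
\]
is a nonzero ring of dimension at least $d-\mu$. It is a quotient of $A/\mathfrak a_m$ for the element $m=m_1+\sum_{i\ge2}b_im_i$, and this contradicts \eqref{eq:order-ideal}.

In particular $u$ is injective, as $A$ has no embedded primes. Its cokernel $W$ has $e_A(W)=e_A(M)-\mu\cdot e_A(A)\le0$, so $W$ vanishes at the minimal primes of $A$. Suppose $W\ne0$, and let $\fs$ be minimal in its support. Then $W_\fs$ has finite length, and the sequence
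\[
0\longrightarrow A_\fs^\mu\longrightarrow M_\fs\longrightarrow W_\fs\longrightarrow0
\]
splits. This was just proved if $\fs$ has height one; otherwise it holds because $\depth A_\fs\ge2$. Thus $\fs$ is an associated prime of $M$ of positive height, contrary to $(\mathrm S_1)$. So $u$ is an isomorphism.
\end{proof}

\begin{remark}
Over $A=\Lambda_c$ every module has defect zero. So for modules free at $\lambda$, Theorem~\ref{th:free} specializes to the syzygy theorem of Evans and Griffith~\cite{EG} for this ring: a module of rank $\mu$ satisfying $(\mathrm S_{\mu+1})$ is free. The usual example shows that the index cannot be lowered. For $1\le\mu\le c$, the cokernel of the map $A\to A^{\mu+1}$ given by $(\varpi,t_1,\dots,t_\mu)$ is free of rank $\mu$ at $\lambda$ and satisfies $(\mathrm S_\mu)$, but it is not free.
\end{remark}

\section{Zeta lines for torsion-free algebras}
\label{se:zeta}

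A Hecke algebra that acts faithfully on a finite free $\Lambda_c$-module is torsion-free over $\Lambda_c$, though it need not be flat. This is enough for the results of Section~\ref{se:algebra} to apply to the ring itself.

Let $\varphi\colon R\to\bbT$ be a surjective map of complete noetherian local $\Lambda_c$-algebras, with $\bbT$ finite and torsion-free over $\Lambda_c$. Let $\lambda\colon\bbT\to\mco$ be an augmentation extending that of $\Lambda_c$, and assume that the cotangent module of $\bbT_0\colonequals\bbT/\bs t\bbT$ at the induced augmentation $\lambda_0$ is torsion. Set
\[
\fp\colonequals\Ker\lambda\,,\qquad\fp_R\colonequals\Ker\lambda\varphi\,,\qquad
\mathcal S\colonequals\fp_R/(\fp_R^2+\bs tR)\,.
\]
The associated primes of $\bbT$ lie over the zero ideal of $\Lambda_c$. So $\bbT$ satisfies $(\mathrm S_1)$ and $\dim\bbT_\fp=c$. Since $\bs t$ generates $\fp\bbT_\fp$, the pair $(\bbT,\lambda)$ is in $\acat(c)$.

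\begin{definition}
Following \cite[\S3]{IKMU}, the \emph{zeta line} $Z$ of $\bbT$ is the image of $\eta_\lambda(\bbT)$ under the map
\[
\ecoh_\bbT\cong\bigwedge^c(\fp/\fp^2)^*\longrightarrow\bigwedge^c(\fp_R/\fp_R^2)^*\,.
\]
Write $\operatorname{res}\colon\bigwedge^c(\fp_R/\fp_R^2)^*\to\mco$ for evaluation on $t_1\wedge\dots\wedge t_c$.
\end{definition}

\begin{theorem}
\label{th:zeta}
For each finitely generated $\bbT_0$-module $N$ with $N_\fp\ne0$ one has
\[
\fitt\mathcal S\subseteq\operatorname{res}(Z)\subseteq\eta_{\lambda_0}(N)\,.
\]
The first inclusion is an equality if and only if $\varphi$ is an isomorphism of complete intersections; in that case $\bbT$ is free over $\Lambda_c$.
\end{theorem}

\begin{proof}
With $\iota\colon\Lambda_c\to\bbT$ the structure map, $\operatorname{res}(Z)=(\wedge^c\iota^*)(\eta_\lambda(\bbT))$, and this ideal is nonzero. It lies in $\eta_{\lambda_0}(\bbT_0)$ by Proposition~\ref{pr:deformation}, and hence in $\eta_{\lambda_0}(N)$ by Lemma~\ref{le:modules}.

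If $\mathcal S$ is not torsion, then $\fitt\mathcal S=0$ and $\varphi$ is not bijective, so there is nothing more to prove. Suppose $\mathcal S$ is torsion. Then $\fp_R/\fp_R^2$ has rank at most $c$ while $\dim R_{\fp_R}\ge c$. So $R$ is in $\acat(c)$, and $\varphi$ identifies $\tfree{(\fp_R/\fp_R^2)}$ with $\tfree{(\fp/\fp^2)}$. Let $\ell$ be the colength of the span of $\bs t$ in this free module. Then
\[
\length\mathcal S=\length\con{\lambda\varphi}(R)+\ell
\quad\text{and}\quad
\length(\mco/\operatorname{res}(Z))=\length\cmod\lambda(\bbT)+\ell\,.
\]
Theorem~\ref{th:ci}(2) gives the first inclusion and the criterion for equality. When equality holds $\bbT$ is a maximal Cohen--Macaulay module over the regular ring $\Lambda_c$, and so it is free.
\end{proof}

\begin{remark}
In \cite[\S3]{IKMU} the augmentation comes from a nearly ordinary Hilbert modular form $f$ over a totally real field $F$ of degree $c$, and $\varphi$ is the map from the nearly ordinary deformation ring to the Hecke algebra. There $(\fp_R/\fp_R^2)^*$ is the group $H^1_{\mathrm{full},\mathrm{ord}}(F,\ad\rho_f)$, the map $\operatorname{res}$ is induced by restriction to the places above $p$, and $\mathcal S$ is the Pontryagin dual of the adjoint Selmer group. By Lemma~\ref{le:modules}, the line $Z$ is contained in each of the lines $(z_f^\epsilon)$ constructed there from cohomology.

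Theorem~\ref{th:zeta} requires neither the Hecke algebra nor the cohomology to be free over the weight algebra. On the other hand it gives only divisibilities. The exact formula in \cite{IKMU}, equating the restriction of $(z_f^\epsilon)$ with an adjoint $L$-value, assumes that $\bar\rho_f$ has non-solvable image, and we do not remove that hypothesis.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Aschenbrenner and H.~Schoutens, \emph{Lefschetz extensions, tight closure and big Cohen--Macaulay algebras}, Israel J. Math. \textbf{161} (2007), 221--310.

\bibitem{Bhatt}
B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem{BMPSTWW}
B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron, and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{138} (2023), 69--227.

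\bibitem{BIK}
S.~Brochard, S.~B.~Iyengar, and C.~B.~Khare, \emph{Wiles defect for modules and criteria for freeness}, Int. Math. Res. Not. (2023); arXiv:2107.06759.

\bibitem{BS}
M.~P.~Brodmann and R.~Y.~Sharp, \emph{Local cohomology: an algebraic introduction with geometric applications}, Cambridge University Press, 1998.

\bibitem{Bruns}
W.~Bruns, \emph{On the Koszul algebra of a local ring}, Illinois J. Math. \textbf{37} (1993), 278--283.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Diamond}
F.~Diamond, \emph{The Taylor--Wiles construction and multiplicity one}, Invent. Math. \textbf{128} (1997), 379--391.

\bibitem{EG}
E.~G.~Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. (2) \textbf{114} (1981), 323--333.

\bibitem{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

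\bibitem{HH92}
M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem{HH95}
M.~Hochster and C.~Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. \textbf{113} (1995), 45--117.

\bibitem{Iyengar}
S.~B.~Iyengar, \emph{Commutative algebra inspired by modularity lifting}, Proceedings of the International Congress of Mathematicians 2026; arXiv:2510.11875.

\bibitem{IKM}
S.~B.~Iyengar, C.~B.~Khare, and J.~Manning, \emph{Congruence modules and the Wiles--Lenstra--Diamond numerical criterion in higher codimensions}, Invent. Math. \textbf{238} (2024); arXiv:2206.08212.

\bibitem{IKM2}
S.~B.~Iyengar, C.~B.~Khare, and J.~Manning, \emph{The commutative algebra of congruence ideals and applications to number theory}, arXiv:2510.05418.

\bibitem{IKMU}
S.~B.~Iyengar, C.~B.~Khare, J.~Manning, and E.~Urban, \emph{Congruence modules in higher codimension and zeta lines in Galois cohomology}, Proc. Natl. Acad. Sci. USA \textbf{121} (2024); arXiv:2311.13070.

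\bibitem{Lenstra}
H.~W.~Lenstra, Jr., \emph{Complete intersections and Gorenstein rings}, Elliptic curves, modular forms, and Fermat's last theorem (Hong Kong, 1993), International Press, 1995, 99--109.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{SS}
A.-M.~Simon and J.~R.~Strooker, \emph{Reduced Bass numbers, Auslander's $\delta$-invariant and certain homological conjectures}, J. Reine Angew. Math. \textbf{551} (2002), 173--218.

\bibitem{Wiles}
A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\end{thebibliography}

\end{document}
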